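\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage, amsmath, amssymb, amsthm, hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\kb}{\overline{k}}

\title{The Ueno locus and sums of density degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galarraga proved that an abelian translate through a $\PP^1$-isolated degree-$d$ point on a curve is indecomposable. We sharpen this to a description of the points themselves: up to a finite set, of size bounded in terms of the genus and the Mordell--Weil rank, they are the rational points of an explicit open subset of the Ueno locus. As applications, we compute the potential density degree set of a general curve of bidegree $(d,e)$ on a product of non-isogenous elliptic curves for $d,e\geq 6$, and we settle a question of Viray and Vogt for every pair $(d,e)$: density in degrees $d$ and $e$ forces potential density in degree $d+e$ if and only if one of $d,e$ divides the other.
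\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral curve of genus $g\geq 2$ over a number field $k$, with Jacobian $J$. Write $W_X^{d,1}\subset W_X^d\subset \Pic_X^d$ for the loci of classes with $h^0\geq 2$ and $h^0\geq 1$. By Faltings's theorem \cite{Fal} and \cite[Theorem 4.2]{BELOV}, all but finitely many degree-$d$ points on $X$ are fibers of maps to $\PP^1$ or lie on positive rank abelian translates in $W_X^d$. Points that are not such fibers are called $\PP^1$-isolated.

Galarraga calls a translate $T\subset W_X^d$ \emph{decomposable} if $T\subset T_1+T_2$ for translates $T_1\subset W_X^e$ and $T_2\subset W_X^{d-e}$ with $0<e<d$. His main theorem says that a translate through a $\PP^1$-isolated degree-$d$ point is indecomposable \cite[Theorem 1.0.2]{Gal}. Our main theorem identifies the points themselves, in terms of the following locus.

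\begin{definition}\label{def:new}
The \emph{Ueno locus} $Z_X^d$ is the set of $z\in W_X^d(\kb)$ such that $z+A\subset W_X^d$ for some nonzero abelian subvariety $A\subset J$ defined over $k$. Put $Z_X^0=\emptyset$. The \emph{new locus} is
\[
N_X^d := Z_X^d\smallsetminus\big((Z_X^{d-1}+W_X^1)\cup W_X^{d,1}\big).
\]
\end{definition}

We will see that $Z_X^d$ is closed and that $N_X^d$ is open in it.

\begin{thm}\label{thm:main}
Let $d\geq 1$ and let $\rho$ be the rank of $J(k)$.
\begin{enumerate}
\item A positive dimensional abelian translate in $W_X^d$, not contained in $W_X^{d,1}$, is indecomposable if and only if it meets $N_X^d$.
\item If $x$ is a $\PP^1$-isolated degree-$d$ point and $[x]\in Z_X^d$, then $[x]\in N_X^d$.
\item The set of classes of $\PP^1$-isolated degree-$d$ points differs from $N_X^d(k)$ by at most $c(g)^{1+\rho}$ elements, where $c(g)$ depends only on $g$.
\end{enumerate}
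\end{thm}

Theorem \ref{thm:main} is proved in Section \ref{sec:general}. Parts (1) and (2) recover Galarraga's theorem for positive dimensional translates. The partial converse \cite[Proposition 2.2.1]{Gal} treats one translate at a time, on an open set that is obtained from Faltings's theorem and depends on $k$. Part (3) treats all translates at once, and $N_X^d$ no longer changes with $k$ once the endomorphisms of $J$ are defined over $k$. The uniformity comes from \cite{GGK}, which was used in \cite{VV} to count isolated points off the Ueno locus.

As in \cite{VV}, let $\delta(X/k)$ be the set of $d$ for which $X$ has infinitely many degree-$d$ points, and let $\wp(X/k)$ be the union of the $\delta(X/k')$ over finite extensions $k'/k$. Put $\overline X=X_{\kb}$. We obtain a form of \cite[Theorem 1.0.3]{Gal} that only compares consecutive Ueno loci.

\begin{thm}\label{thm:potential}
The following are equivalent:
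\begin{enumerate}
\item $d\in\wp(X/k)$.
\item There is a degree-$d$ map $\overline X\to\PP^1$, or $N_{\overline X}^d\neq\emptyset$.
\item There is a degree-$d$ map $\overline X\to\PP^1$, or $Z_{\overline X}^d\neq Z_{\overline X}^{d-1}+W_{\overline X}^1$.
\end{enumerate}
\end{thm}

To use Theorem \ref{thm:potential} one must control translates in $W_X^d$. Earlier results of this kind include \cite{AH, KV}, and \cite{Lev, SV} for curves on surfaces. Galarraga computed $\wp=\mathbb N\smallsetminus\{1,5\}$ for a genus-$7$ curve on a product of elliptic curves. We compute $\wp$ in a family of unbounded genus. For integers $a,b$, put
\[
I(a,b):=\{n\in\mathbb Z \mid ad+be-2ab+2\leq n\leq ad+be\}.
\]

\begin{thm}\label{thm:formula}
Let $d,e\geq 6$, and let $E/k$ and $F/k$ be elliptic curves that are not isogenous over $\kb$. Let $H=H_E\boxtimes H_F$ with $\deg H_E=e$ and $\deg H_F=d$. Every $C\in|H|(k)$ outside a thin set is a smooth curve of genus $de+1$ with
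\[
\wp(C/k)=d\mathbb N\ \cup\ e\mathbb N\ \cup\bigcup_{\substack{2\leq a<e/2\\ 2\leq b<d/2}} I(a,b)\ \cup\ \mathbb N_{\geq de/2}.
\]
\end{thm}

For example, $(d,e)=(6,7)$ gives $\{6,7,12,14,18\}\cup\mathbb N_{\geq 20}$. The formula resembles the known description of the L\"uroth semigroup of a smooth plane curve \cite{GR, Cop}. When $\min(d,e)\leq 5$ we do not determine all of $\wp(C/k)$, but we find enough gaps for the next result.

Viray and Vogt asked whether $d,e\in\delta(X/k)$ implies $d+e\in\wp(X/k)$ \cite[Question 7.1.1]{VV}. Galarraga's curve shows that this fails for $(d,e)=(2,3)$. We answer the question for every pair.

\begin{thm}\label{thm:sums}
Let $d,e\geq 1$.
\begin{enumerate}
\item If $d\mid e$ or $e\mid d$, then $d,e\in\wp(X/k)$ implies $d+e\in\wp(X/k)$.
\item Otherwise there is a curve $C/\mathbb Q$ of genus $de+1$ which, over every number field, has infinitely many points of degree $d$ and of degree $e$, and finitely many of degree $d+e$.
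\end{enumerate}
\end{thm}

We also find which positive linear combinations preserve $\wp$.

\begin{corollary}\label{cor:linear}
Fix $m\geq 2$ and positive integers $a_1,\dots,a_m$. One has $\sum a_id_i\in\wp(X/k)$ for all $X/k$ and all $d_1,\dots,d_m\in\wp(X/k)$ if and only if every $a_i\geq 2$.
\end{corollary}

Section \ref{sec:curves} introduces the curves and treats $d=2$. Section \ref{sec:higher} treats $d,e\geq 3$ and finishes the proofs.

\section{The geometry of $\PP^1$-isolated points}\label{sec:general}

Unless it is said to be a number field, $k$ is now any field of characteristic $0$. We drop the subscript $X$. A \emph{translate} is a subvariety $z+A$, with the point $z$ and the abelian subvariety $A\subset J$ defined over $k$.

A $k$-point of $W^d\smallsetminus W^{d,1}$ has a unique effective representative, which is therefore defined over $k$. For a closed point $x$, the base divisor of $|x|$ is $0$ or $x$. Hence $x$ is $\PP^1$-isolated exactly when $h^0(x)=1$.

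\subsection{The Ueno locus over $k$}

We measure degrees using three times the theta polarization. For an abelian subvariety $B\subset J_{\kb}$, let $B^\natural$ be the intersection of its Galois conjugates. The identity component of $B^\natural$ is the largest abelian subvariety of $B$ defined over $k$. The first assertion below is due to Bogomolov \cite{Bog}.

\begin{lem}\label{lem:degree}
Let $z+B$ be maximal among the translates in $W^d_{\overline X}$. Then $\deg B$ is bounded in terms of $g$. If $B^\natural$ is finite, so is its order.
\end{lem}
\begin{proof}
By B\'ezout's theorem, for any family of subvarieties of $\PP^m$ of degree at most $\Delta$, the components of their intersection have total degree at most $\Delta^m$. The degree of $W^d$ is bounded in terms of $g$. So a component $V\supset B$ of $\bigcap_{b\in B}(W^d-z-b)$ has bounded degree.

As $B$ is connected, it stabilizes $V$. The stabilizer $\bigcap_{v\in V}(V-v)$ lies in $V\subset W^d-z$, because $0\in V$. By maximality, $B$ is its identity component, so $\deg B$ is bounded. One more application of B\'ezout's theorem bounds $\#B^\natural$.
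\end{proof}

There are finitely many abelian subvarieties of bounded degree. Thus $Z^d$ is a finite union of closed sets $\{z\mid z+A\subset W^d\}$, where $A$ runs over the nonzero identity components of the groups $B^\natural$. In particular, $Z^d$ is closed and defined over $k$, and $(Z_X^d)_{k'}\subset Z^d_{X_{k'}}$ for every extension $k'/k$. From the definition,
\begin{equation}\label{eq:old}
Z^e+W^{d-e}\subset Z^{d-1}+W^1\subset Z^d\qquad(0<e<d).
\end{equation}

We use the uniform Mordell--Lang theorem.

\begin{thm}[{\cite[Theorem 1.1]{GGK}}]\label{thm:GGK}
Let $V$ be an irreducible subvariety of a polarized abelian variety $A$ over an algebraically closed field of characteristic $0$, and let $\Gamma$ be a subgroup of finite rank $\rho$. Then $V\cap\Gamma$ is covered by at most $c(\dim A,\deg V)^{1+\rho}$ abelian translates contained in $V$.
\end{thm}

\begin{lem}\label{lem:count}
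If $k$ is a number field, then $\#(W^d\smallsetminus Z^d)(k)\leq c_1(g)^{1+\rho}$.
\end{lem}
\begin{proof}
Cover $W^d(k)$ using Theorem \ref{thm:GGK}, and enlarge each translate to a maximal one. Suppose one of these, $z+B$, contains a $k$-point $z\notin Z^d$. Then $B^\natural$ is finite, and all $k$-points of $z+B$ lie in $z+B^\natural$. Now apply Lemma \ref{lem:degree}.
\end{proof}

\subsection{The generic point of a translate}

The next statement is close to \cite[Corollary 2.4.5]{Gal}. It holds over any field of characteristic $0$, so we can apply it over the function field of a translate. Universal divisors over translates are also used in \cite{KV, Dol}.

\begin{proposition}\label{prop:fixed}
If $x$ is a degree-$d$ point with $h^0(x)=1$, then $[x]\notin Z^{d-1}+W^1$.
\end{proposition}
\begin{proof}
Suppose that $[x]=u+[p]$ with $p\in X(\kb)$ and $u+A\subset W^{d-1}$, where $A\neq 0$ is defined over $k$. Then $T=[x]+A$ lies in $[p]+W^{d-1}$. The set $T^\circ=T\smallsetminus W^{d,1}$ is open, contains $[x]$, and is defined over $k$.

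For each $z\in T^\circ(\kb)$, the unique effective divisor $D_z$ in the class $z$ contains $p$. Since $T^\circ(\kb)$ is Galois stable, every $D_z$ contains all conjugates of $p$. Taking $z=[x]$ shows that these conjugates are the $d$ geometric points of $x$. So $D_z=x$ for all $z$, which contradicts $A\neq 0$.
\end{proof}

For a translate $T\subset W^d$, let $\eta\in T(k(T))$ be its generic point.

\begin{lem}\label{lem:split}
If $\eta=u+v$ with $u\in W^e(k(T))$, $v\in W^{d-e}(k(T))$ and $0<e<d$, then $T$ is decomposable.
\end{lem}
\begin{proof}
The points $u,v$ are rational maps from $T$ to torsors under $J$. They extend to morphisms, which are homomorphisms up to translation. Their images are translates in $W^e$ and $W^{d-e}$ whose sum contains $T$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $T\subset W^d$ be a positive dimensional translate, not contained in $W^{d,1}$. Let $D_\eta$ be the effective divisor on $X_{k(T)}$ of class $\eta$. The following are equivalent:
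\begin{enumerate}
\item $T$ is indecomposable.
\item $D_\eta$ is a closed point.
\item $T$ meets $N^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:split} shows that (1) implies (2). If (2) holds, Proposition \ref{prop:fixed} over $k(T)$ shows that $\eta\notin Z^{d-1}+W^1$, which gives (3). Finally, if $T\subset T_1+T_2$ is a decomposition, then some $T_i$ has positive dimension, and $T\subset Z^{d-1}+W^1$ by \eqref{eq:old}. So (3) implies (1).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Propositions \ref{prop:generic} and \ref{prop:fixed}. In (3), both sets are empty if $d>g$, so let $d\leq g$. By (2) and Lemma \ref{lem:count}, at most $c_1(g)^{1+\rho}$ classes of $\PP^1$-isolated degree-$d$ points lie outside $N^d$.

Conversely, let $z\in N^d(k)$, and let $D$ be its effective representative. If $D$ is a closed point, it is $\PP^1$-isolated. Otherwise $D=D_1+D_2$ over $k$, with effective $D_i$ of degrees $e,d-e>0$. By \eqref{eq:old}, $[D_1]\notin Z^e$ and $[D_2]\notin Z^{d-e}$. Lemma \ref{lem:count} leaves at most $g\,c_1(g)^{2(1+\rho)}$ such $z$.
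\end{proof}

\subsection{The potential density degree set}

Here $k$ is a number field. Let $\wp_{\PP^1}(X)$ be the set of degrees of nonconstant maps $\overline X\to\PP^1$. It is closed under addition, and it lies in $\wp(X/k)$ by Hilbert's irreducibility theorem. The next lemma goes back to \cite[Lemma 1]{AH}; see also \cite[Proposition 5.2.1]{VV}.

\begin{lem}\label{lem:multiples}
Let $T=z+B\subset W^e_{\overline X}$ be a translate that is not contained in $[p]+W^{e-1}$ for any $p\in X(\kb)$. Then $me\in\wp_{\PP^1}(X)$ for all $m\geq 2$.
\end{lem}
\begin{proof}
Given $p$, choose $b_1,\dots,b_m\in B$ general subject to $\sum b_i=0$. Each $z+b_i$ has an effective representative avoiding $p$. Hence $|mz|$ is base-point free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
If $d\in\wp_{\PP^1}(X)$, all three statements hold. So assume $d\notin\wp_{\PP^1}(X)$.

Suppose (1), and enlarge $k$ so that $d\in\delta(X/k)$. All degree-$d$ points are $\PP^1$-isolated, so $N_X^d(k)\neq\emptyset$ by Theorem \ref{thm:main}(3). Take a positive dimensional translate $T\subset W^d$ meeting $N_X^d$. By Proposition \ref{prop:generic}, $D_\eta$ is a closed point. Over $\kb(T)$ it splits into conjugate closed points $x_1,\dots,x_m$ of degree $d/m$.

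As in Lemma \ref{lem:split}, $[x_1]$ maps $T_{\kb}$ onto a translate $T_1\subset W^{d/m}_{\overline X}$. If $T_1\subset[p]+W^{d/m-1}$, then $x_1=p$, since $h^0(x_1)=1$. All the $x_i$, and hence $\eta$, would then be constant, which is absurd. So Lemma \ref{lem:multiples} applies to $T_1$ and forces $m=1$. Proposition \ref{prop:generic} over $\kb$ now gives (2).

Suppose (2). Choose $z\in N^d_{\overline X}$ and a simple $B\neq 0$ with $z+B\subset W^d$. Choose a finite extension $k'$ over which $z$, all endomorphisms of $J$, and a non-torsion point of $B$ are defined. Then $N^d_{X_{k'}}$ has the same geometric points as $N^d_{\overline X}$, and $B(k')$ is dense in $B$. So $N^d_{X_{k'}}(k')$ is infinite, and Theorem \ref{thm:main}(3) gives (1).

Clearly (2) implies (3). If (3) holds, some positive dimensional translate $T\subset W^d_{\overline X}$ is not contained in $Z^{d-1}+W^1$. It is indecomposable by \eqref{eq:old}. If $h^0(\eta)\geq 2$, then $|\eta|$ is base-point free by Lemma \ref{lem:split}, and specializing gives $d\in\wp_{\PP^1}(X)$. So $h^0(\eta)=1$, and $T$ meets $N^d_{\overline X}$.
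\end{proof}

A positive dimensional translate meeting $N^d_{\overline X}$ satisfies the hypothesis of Lemma \ref{lem:multiples}. Therefore
\begin{equation}\label{eq:multiples}
d\in\wp(X/k)\text{ and }m\geq 2\quad\Longrightarrow\quad md\in\wp_{\PP^1}(X).
\end{equation}

\section{Curves on $E\times F$}\label{sec:curves}

From now on, geometric statements are over $\kb$, where $k$ is a number field.

\subsection{Construction and preliminaries}

Let $E/k$ and $F/k$ be elliptic curves that are not isogenous over $\kb$, and put $S=E\times F$. Every line bundle on $S$ has the form $M=M_E\boxtimes M_F$. Its \emph{type} is $(a,b)=(\deg M_E,\deg M_F)$, and $M^2=2ab$. We write line bundles on $S$ additively. The K\"unneth formula gives the following facts.
\begin{itemize}
\item If $M$ is ample, that is $a,b>0$, then $H^1(M)=H^2(M)=H^1(-M)=0$.
\item If $a,b\geq 2$, then $|M|$ is base-point free.
\item If $a=1$ or $b=1$, every member of $|M|$ is a sum of fibers of the two projections, and one of these fibers is fixed.
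\end{itemize}

Fix $d\geq 2$, $e\geq 3$, and $H$ of type $(e,d)$ defined over $k$. Then $H^2=2de$, $\dim|H|=de-1$, and $M\cdot H=ad+be$. A smooth $C\in|H|$ has genus $g=de+1$. Its projections $\phi\colon C\to E$ and $\theta\colon C\to F$ have degrees $d$ and $e$. Let $P$ be the identity component of the kernel of $J(C)\to S$, so that $J(C)\sim E\times F\times P$.

\begin{lem}\label{lem:basic}
Let $C\in|H|$ be smooth.
\begin{enumerate}
\item The maps $\phi^*$ and $\theta^*$ are injective on $\Pic^0$. If $C$ is defined over $k$ and $E(k)$ is infinite, then $d\in\delta(C/k)$. If instead $F(k)$ is infinite, then $e\in\delta(C/k)$.
\item Suppose that $P$ is simple, $n\leq g-2$ and $N_C^n\neq\emptyset$. Then some translate $T\subset W_C^n$ of $\phi^*\Pic_E^0$ or $\theta^*\Pic_F^0$ meets $N_C^n$. For each $p\in C$, the set $T\cap([p]+W_C^{n-1})$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
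For $f=\{x\}\times F$, the class $H-f$ is ample, so $H^1(f-H)=0$. Thus $h^0(C,\phi^*x)=h^0(S,f)=1$, and $\phi^*$ is injective. The generic divisor of the translate $\phi^*\Pic_E^1$ is the generic fiber of $\phi$, which is a closed point. So this translate meets $N_C^d$ by Proposition \ref{prop:generic}, and Theorem \ref{thm:main}(3) applies. The same argument works for $\theta$.

For (2), the simple abelian subvarieties of $J(C)$ are $\phi^*\Pic^0_E$, $\theta^*\Pic^0_F$ and $P$. A translate of $P$ inside $W_C^n$ would equal $W_C^n$, as $\dim P=g-2$. This is impossible because $W_C^n-W_C^n$ generates $J(C)$. Finally, $T\subset[p]+W_C^{n-1}$ would give $T\subset Z_C^{n-1}+W_C^1$.
\end{proof}

If $d=2$, every member of $|H|$ is pulled back from $E\times\PP^1$ along the double cover $F\to\PP^1$ given by $|H_F|$. So $C=E\times_{\PP^1}F$ and $\phi^*H_E\simeq\theta^*H_F$. The involution $\iota$ of $C$ over $E$ satisfies $\theta\circ\iota=c-\theta$ for some $c\in F$.

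\begin{lem}\label{lem:simple}
For $C\in|H|(k)$ outside a thin set, $C$ is smooth and $P$ is simple over $\kb$.
\end{lem}
\begin{proof}
For an abelian scheme over an open subset of $\PP^m_k$, the fibers over $k$-points outside a thin set have the same geometric endomorphism algebra as the generic fiber. This follows from Serre's $\ell$-adic form of Hilbert irreducibility \cite[\S10.6]{Ser} and Faltings's isogeny theorem; see \cite[\S1]{Noot}. So it suffices to prove that the geometric generic $P$ is simple, and we may work over $\mathbb C$.

If $d\geq 3$, then $H$ is very ample. The monodromy group of a Lefschetz pencil is open in the symplectic group of the vanishing cohomology $H^1(P,\mathbb Q_\ell)$ \cite[Th\'eor\`eme 5.10]{Del}. All of its open subgroups act irreducibly, so $P$ is simple.

Let $d=2$. Take a smooth curve $C'$ of type $(e-1,2)$ and a point $p\in C'$ with $\iota p\neq p$. After a translation, the union $C_0$ of $C'$ and the copy of $F$ through $p$ belongs to $|H|$. Its nodes are $p$ and $\iota p$. So $\Pic^0_{C_0}$ is an extension of $A=J(C')\times F$ by $\mathbb G_m$, with class
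\[
\xi_p=\big([p-\iota p],\ [\theta(\iota p)-\theta(p)]\big)\in A^\vee=A.
\]
An abelian subvariety of $\Pic^0_{C_0}$ of dimension $h$ maps to $A$ with finite kernel and splits the pulled-back extension. In that case $\xi_p$ lies in an algebraic subgroup of codimension $h$. As $p$ varies, the classes $[p-\iota p]$ generate $(1-\iota)J(C')$, which has dimension $\dim A-2$. Since $A$ has countably many algebraic subgroups, we can choose $p$ so that necessarily $h\leq 2$.

Suppose the generic $P$ is isogenous to $P_1\times P_2$, with $P_i\neq 0$, over a finite extension of $\mathbb C(|H|)$. Choose a discrete valuation of this field centered at $C_0$. The Jacobian has semiabelian reduction $\Pic^0_{C_0}$, of toric rank one. So one factor, say $P_1$, has good reduction. The isogeny $E\times F\times P_1\times P_2\to J(C)$ extends to an isogeny of the identity components of the N\'eron models \cite[\S7.3]{BLR}. This gives an abelian subvariety with $h\geq 3$, a contradiction.
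\end{proof}

\subsection{The bielliptic case}

The last assertion below is due to Galarraga \cite[Theorem 1.0.4 and Corollary 1.0.5]{Gal}; we give a different proof.

\begin{proposition}\label{prop:two}
Let $d=2$, and let $C\in|H|(k)$ be smooth with $P$ simple. If $n\in\wp(C/k)$ is odd and $n\neq e$, then $2n\geq 3e$. If $e=3$, then $5\notin\wp(C/k)$.
\end{proposition}
\begin{proof}
Let $n\in\wp(C/k)$ be odd with $n\neq e$ and $n<2e$. A degree-$n$ map to $\PP^1$ could not factor through $\phi$. The Castelnuovo--Severi inequality would then give $2e+1\leq n+1$, which is false. So Theorem \ref{thm:potential} provides a translate $T$ as in Lemma \ref{lem:basic}(2).

The closure $\mathcal D\subset C\times T$ of $D_\eta$ is an integral curve by Proposition \ref{prop:generic}. It has degree $n$ over $T$ and some degree $r\geq 1$ over $C$. By the seesaw principle,
\[
\mathcal D\equiv n\,[\mathrm{pt}\times T]+r\,[C\times \mathrm{pt}]+\gamma,
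\]
where $\gamma$ is the pullback of the Poincar\'e class and is orthogonal to both fibers. If $T$ comes from $E$, then $\gamma^2=-4$ and $\iota^*\gamma=\gamma$. If $T$ comes from $F$, then $\gamma^2=-2e$ and $\iota^*\gamma=-\gamma$.

Let $R$ be the set of $4e$ fixed points of $\iota$. A general divisor in $T$ avoids $R$ and has odd degree, so it is not $\iota$-invariant. Thus $\mathcal D\neq\iota\mathcal D$. These two curves cut out the same subscheme of $R\times T$, so
\[
4er\leq\mathcal D\cdot\iota\mathcal D=2nr+\gamma\cdot\iota^*\gamma.
\]
As $n<2e$, this forces $T$ to come from $F$, and $r(2e-n)\leq e$. If $r=1$, then $\mathcal D$ is the graph of a map to the genus one curve $T$. Then $0=\mathcal D^2=2n-2e$, which we excluded. So $r\geq 2$ and $2n\geq 3e$.

Now let $(e,n)=(3,5)$ and take $L\in T\cap N_C^5$. The bundle $V=\theta_*L$ has rank $3$ and degree $\chi(L)=-1$. Every line bundle of degree $0$ on $F$ has a nonzero map to $V$. So $V$ has a subbundle of positive degree, since otherwise only finitely many could.

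If this subbundle has rank one, then $L\in\theta^*\Pic^1_F+W_C^2$. If it has rank two, then $V^\vee=\theta_*(\omega_C\otimes L^{-1})$ contains a line bundle $G$ of degree at least $2$. As $\omega_C\otimes L^{-1}$ has degree $7$, we get $\deg G=2$ and $\omega_C\otimes L^{-1}\simeq(\theta^*G)(p)$ for some point $p$. By adjunction $\omega_C\simeq\theta^*H_F^{\otimes 2}$. So $L\in\theta^*\Pic^2_F-[p]\subset\theta^*\Pic^1_F+W_C^2$. In both cases \eqref{eq:old} contradicts $L\in N_C^5$.
\end{proof}

\section{Curves of bidegree at least $(3,3)$}\label{sec:higher}

In this section $d,e\geq 3$ and $C\in|H|$ is smooth. Call a positive integer $n$ \emph{small} if $2n\leq de+2$ and $n$ is divisible by neither $d$ nor $e$. In particular, $2n\neq de$. We will show that for general $C$, a small $n\in\wp(C/k)$ has the form
\begin{equation}\label{eq:shape}
n=ad+be-t,\qquad a,b\geq 2,\qquad 0\leq t\leq 2ab,\qquad ad+be<2n.
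\end{equation}
If moreover $2n<de$, then \eqref{eq:shape} implies
\begin{equation}\label{eq:half}
2a<e\quad\text{and}\quad 2b<d.
\end{equation}
Indeed, $(e-2a)(d-2b)\geq de-2n>0$ and $d(e-2a)+e(d-2b)>0$.

The method is that of Reider and Lazarsfeld, which Smith and Vogt \cite{SV} applied to the pencils obtained by doubling a translate. Doubling is too costly here. We instead use three divisors of the translate to generate a line bundle by a rank three bundle on $S$.

\subsection{Kernel bundles}

Degrees and slopes of sheaves on $S$ are taken with respect to $H$. By Bogomolov's inequality \cite[Theorem 3.4.1]{HL} and the Hodge index theorem, a semistable torsion-free sheaf $G$ of rank $r$ satisfies
\begin{equation}\label{eq:bog}
\chi(G)\leq\frac{c_1(G)^2}{2r}\leq\frac{(c_1(G)\cdot H)^2}{2rH^2}.
\end{equation}
Call a bundle $U$ \emph{homogeneous} if it is an iterated extension of line bundles in $\Pic^0_S$. Such a bundle is semistable of slope $0$, and $\chi(U)=0$. We study sequences
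\[
0\to K\to U\to L\to 0,
\]
where $U$ is homogeneous and $L$ is a line bundle of degree $n>0$ on $C$. Here $K$ is locally free, $c_1(K)\equiv-H$, and $\chi(K)=de-n$.

\begin{lem}\label{lem:HN}
\begin{enumerate}
\item If $K'\subset K$ is saturated of degree greater than $-H^2$, then $U/K'$ is torsion-free.
\item Let $K/K'$ be the last Harder--Narasimhan factor of $K$. Let $s$ be its rank, and put $m=-c_1(K')\cdot H$. Then $U/K'$ is torsion-free of rank $s$, $m\geq 0$, and
\[
2sn\geq(s-1)H^2+m,
\]
with strict inequality if $m>0$.
\end{enumerate}
\end{lem}
\begin{proof}
The torsion subsheaf of $U/K'$ embeds in $L$, so if it is nonzero it has degree $H^2$. Its preimage in $U$ then has positive degree, contrary to semistability. This proves (1).

Let the Harder--Narasimhan factors have ranks $r_i$ and slopes $-\nu_i$. Then $0\leq\nu_1<\dots<\nu_l$ and $\sum r_i\nu_i=H^2$. So $0\leq m=H^2-s\nu_l<H^2$, and (1) applies. Summing \eqref{eq:bog} over the factors gives
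\[
H^2-2n=2\chi(K)\leq\frac1{H^2}\sum r_i\nu_i^2\leq\nu_l=\frac{H^2-m}{s}.
\]
The second inequality is strict unless $\nu_i=0$ for all $i<l$, that is, unless $m=0$.
\end{proof}

Say that $U\to L$ is \emph{induced} if it factors through a quotient $\II_Y(M)$ of $U$, where $Y\subset S$ is a finite subscheme and $M$ is a line bundle with $M\cdot H<2n$. In that case
\[
L\simeq M|_C(-Y_0),\qquad\text{where } Y_0=Y\cap C \text{ as a scheme}.
\]
If $s=1$ in Lemma \ref{lem:HN}, then $U\to L$ is induced.

\begin{lem}\label{lem:three}
Suppose that $2n\leq de+2$, that $U$ has rank $3$, and that $K$ contains no line bundle from $\Pic^0_S$. Then $U\to L$ is induced.
\end{lem}
\begin{proof}
We exclude $s=2,3$ in Lemma \ref{lem:HN}. If $s=3$, then $4de\leq 6n\leq 3de+6$, which contradicts $de\geq 9$.

If $s=2$, then $K'$ is a line bundle $-M$. It has a nonzero map to some element of $\Pic^0_S$, so $M$ has type $(a,b)$ with $a,b\geq 0$. By hypothesis $(a,b)\neq(0,0)$. Hence
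\[
3\leq ad+be=m<4n-2de\leq 4.
\]
So $m=3$ and $ab=0$, whence $\chi(K')=0$. Now \eqref{eq:bog} for $K/K'$ reads $de-n\leq(H-M)^2/4=(2de-6)/4$. Thus $2n\geq de+3$, a contradiction.
\end{proof}

\subsection{The new locus}

\begin{proposition}\label{prop:translates}
If $P$ is simple, $n$ is small and $N_C^n\neq\emptyset$, then $n$ has the form \eqref{eq:shape} with $t\leq 2ab-2$.
\end{proposition}
\begin{proof}
Since $n\leq g-2$, Lemma \ref{lem:basic}(2) gives pairwise disjoint effective divisors $D_1,D_2,D_3$ with distinct classes in $T\cap N_C^n$. Write $\OO_C(D_i)=L\otimes\alpha_i^{-1}|_C$ with distinct $\alpha_i\in\Pic^0_S$. The $D_i$ define a surjection $U=\alpha_1\oplus\alpha_2\oplus\alpha_3\to L$.

The only subsheaves of $U$ belonging to $\Pic^0_S$ are the three summands, and each maps nontrivially to $L$. By Lemma \ref{lem:three}, $U\to L$ factors through a quotient $\II_Y(M)$, with $M$ of type $(a,b)$ and $ad+be<2n$. So there are divisors $\Gamma_i\in|M_i|$, where $M_i=M-\alpha_i$, such that
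\[
Y=\Gamma_1\cap\Gamma_2\cap\Gamma_3\ \text{ is finite},\qquad \Gamma_i|_C=D_i+Y_0.
\]
Put $t=\deg Y_0$, so that $n=ad+be-t$. If $ab=0$, the $\Gamma_i$ are sums of parallel fibers. Then $Y=\emptyset$ and $n$ is not small. So $a,b\geq 1$. Now $ad+be\leq de+1$ gives $a<e$ and $b<d$, that is, $H-M$ is ample.

We claim that no two of the $\Gamma_i$ share a component. Suppose that $\Gamma$ is a component of, say, $\Gamma_1$ and $\Gamma_2$. As $D_1$ and $D_2$ are disjoint, $\Gamma|_C\leq Y_0$. So the scheme $\Gamma\cap C$ lies in $\Gamma\cap\Gamma_3$, which is finite. This gives $\Gamma\cdot H\leq\Gamma\cdot M$, contradicting ampleness.

If $a=1$ or $b=1$, the $\Gamma_i$ are sums of fibers. Only two fibers pass through any point, so the claim gives $Y=\emptyset$. Then $D_1$ is a sum of at least two fibers of $\phi$ and $\theta$. This contradicts $[D_1]\in N_C^n$ by \eqref{eq:old}. Hence $a,b\geq 2$.

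The scheme $Y'=\Gamma_1\cap\Gamma_2$ has length $2ab$ and contains $Y_0$. Its Koszul resolution
\[
0\to\OO_S\to M_1\oplus M_2\to\II_{Y'}(M_1+M_2)\to 0
\]
has a locally free middle term. By the Cayley--Bacharach theorem \cite[Theorem 5.1.1]{HL}, a member of $|M_1+M_2|$ containing a colength one subscheme of $Y'$ contains $Y'$.

Suppose $t\geq 2ab-1$, and choose $\Gamma_4\in|M_1+M_2-M_3|$ disjoint from $Y'$. Then $\Gamma_3+\Gamma_4$ contains $Y'$, so $\Gamma_3$ does. But the resolution gives $H^0(\II_{Y'}(M_3))=0$, because $M_3-M_1$ and $M_3-M_2$ are nontrivial elements of $\Pic^0_S$ and $H^1(M_3-M_1-M_2)=0$. Thus $t\leq 2ab-2$.
\end{proof}

\subsection{Low degree maps}

If a pencil in $|M|$ has finite base scheme $Y$, then for any line bundle $G$ we have
\begin{equation}\label{eq:koszul}
0\to G-2M\to(G-M)^{\oplus 2}\to\II_Y(G)\to 0.
\end{equation}
For $a,b\geq 2$, the pencils of type $(a,b)$, with $M$ allowed to vary, form a smooth irreducible variety of dimension $2+2(ab-2)=2ab-2$. The first dimension count below follows \cite{Laz, DM}. The extra step on an abelian surface is to handle $H^1(K)\neq 0$.

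\begin{proposition}\label{prop:maps}
For $C$ in a dense open subset of $|H|$, every small $n\in\wp_{\PP^1}(C)$ has the form \eqref{eq:shape}. If $2n<de$, one may take $t\leq 2ab-2$.
\end{proposition}
\begin{proof}
A degree-$n$ map gives a surjection $\OO_S^{\oplus 2}\to L$ with kernel $K$ of rank two. We first show that it is induced when $C$ is general.

If $K$ is not semistable, then $s=1$ in Lemma \ref{lem:HN}, and we are done. Otherwise that lemma gives $2n\geq de$, so $2n>de$ as $n$ is small. If $K$ is strictly semistable, it has a saturated line subbundle of degree $-de>-2n$, and we apply Lemma \ref{lem:HN}(1).

Suppose $K$ is stable and $H^1(K)\neq 0$. Take a nonsplit extension $0\to K\to\widetilde K\to\OO_S\to 0$ and push it out along $K\to\OO_S^{\oplus 2}$. We obtain a homogeneous bundle $U\supset\OO_S^{\oplus 2}$ of rank three with $U/\widetilde K=L$.

Since $K$ is stable of negative slope, a subsheaf of $\widetilde K$ belonging to $\Pic^0_S$ would map isomorphically onto $\OO_S$ and split the extension. So $U\to L$ factors through some $\II_Y(M)$ by Lemma \ref{lem:three}. The image of $\OO_S^{\oplus 2}$ in $\II_Y(M)$ has rank one and degree at most $M\cdot H$. Thus $\OO_S^{\oplus 2}\to L$ is induced.

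Suppose $K$ is stable and $H^1(K)=0$. Then $h^0(K^\vee)=h^2(K)=de-n$. Stable rank two bundles with determinant $-H$ and $c_2=n$ have a moduli space of dimension at most
\[
h^1(\mathcal{E}nd_0K)=4c_2-c_1^2=4n-2de.
\]
The curve $C$ is the degeneracy locus of a two-dimensional subspace of $H^0(K^\vee)$. Such curves therefore form a family of dimension at most
\[
(4n-2de)+2(de-n-2)=2n-4<\dim|H|,
\]
and a general $C$ is not among them.

We may now assume that $\OO_S^{\oplus 2}\to L$ factors through a quotient $\II_Y(M)$, with $M$ of type $(a,b)$ and $ad+be<2n$. Then $Y$ is the base scheme of a pencil in $|M|$, and it has length $2ab$. So $n=ad+be-t$ with $t=\deg Y_0\leq 2ab$. We have $ab\neq 0$ because $n$ is small, and $a,b\neq 1$ because the pencil has no fixed component. This proves \eqref{eq:shape}.

Finally, let $2n<de$. By \eqref{eq:half}, $H-M$ and $H-2M$ are ample. So $Y$ imposes independent conditions on $|H|$, by \eqref{eq:koszul}. Being a complete intersection, $Y$ is Gorenstein and has finitely many subschemes of colength one. As the pencil varies, the curves containing one of these form a family of dimension at most $(2ab-2)+\dim|H|-(2ab-1)$. So $t\leq 2ab-2$ for general $C$.
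\end{proof}

\subsection{Constructing maps}

\begin{proposition}\label{prop:exist}
Let $2\leq a\leq e/2$ and $2\leq b\leq d/2$, and suppose that $3a\leq e$ or $3b\leq d$. Then $I(a,b)\subset\wp_{\PP^1}(C)$ for $C$ in a dense open subset of $|H|$.
\end{proposition}
\begin{proof}
By the K\"unneth formula, a general $M$ of type $(a,b)$ satisfies
\[
H^1(H-2M)=H^2(H-2M)=H^2(H-3M)=0.
\]
Let $\mathcal G$ be the variety of pencils $\Lambda$ in such $|M|$ whose base scheme $Y$ consists of $2ab$ distinct points. It is nonempty by Bertini's theorem, and it is irreducible of dimension $2ab-2$.

By \eqref{eq:koszul}, $Y$ imposes independent conditions on both $H$ and $H-M$. Let $m_1,m_2$ span $\Lambda$. The sections $m_1n_1+m_2n_2$ of $H$, with $n_i\in H^0(H-M)$, vanish on $Y$. Their differentials at the points of $Y$ can be prescribed arbitrarily.

The pairs $(\Lambda,p)$ with $p\in Y$ form a finite \'etale cover $\mathcal Y\to\mathcal G$. It is irreducible, being open in a Grassmann bundle over the product of $S$ with a component of $\Pic_S$. Following each base point gives linear maps $\tau_p\colon T_\Lambda\mathcal G\to T_pS$.

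For $M'$ of type $(a,b)$, \eqref{eq:koszul} gives $h^0(\II_Y(M'))=2h^0(M'-M)$. So $Y$ determines $\Lambda$, that is, $\mathcal G\to\Sym^{2ab}S$ is injective. Hence $\bigcap_p\ker\tau_p=0$ for general $\Lambda$.

Choose $\Lambda$ and covectors $\lambda_p\in T_p^*S$, for $p\in Y$, generally. We claim that the $2ab$ functionals $\lambda_p\tau_p$ span $T^*_\Lambda\mathcal G$. Let $r$ be their rank, which is maximal among all choices. As $r<2ab$, some functional can be deleted without lowering the rank.

The triples $(\Lambda,(\lambda_q)_{q\in Y},p)$ form a vector bundle over $\mathcal Y$, hence an irreducible variety. The condition that the functionals other than the $p$-th have rank $r$ is open on it. So for our general choice, \emph{any} one functional can be deleted. Suppose that all the functionals kill some $v\neq 0$. Pick $p$ with $\tau_pv\neq 0$, and replace $\lambda_p$ by a covector that does not kill $\tau_pv$. The rank becomes $r+1$, which is impossible. This proves the claim.

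Let $0\leq t\leq 2ab-2$. Choose $p_1,\dots,p_t\in Y$ whose functionals are independent, and choose $h\in H^0(\II_Y(H))$ with $dh_p=\lambda_p$ for all $p\in Y$. On a connected \'etale neighborhood of $\Lambda$, label the base points $p_1,\dots,p_{2ab}$. The pairs $(\Lambda',h')$ such that $h'\in H^0(H)$ vanishes at $p_1(\Lambda'),\dots,p_t(\Lambda')$ form a vector bundle $\mathcal V$ over this neighborhood. The tangent space to $\mathcal V$ at $(\Lambda,h)$ is
\[
\{(v,\dot h)\mid\lambda_{p_i}\tau_{p_i}(v)+\dot h(p_i)=0\text{ for }1\leq i\leq t\}.
\]
It surjects onto $H^0(H)$, so $\mathcal V\to H^0(H)$ is dominant.

At a general point of $\mathcal V$, the section $h'$ vanishes at no other base point, since the base points impose independent conditions. So a general $C$ passes through exactly $t$ base points of some pencil in $\mathcal G$. That pencil defines a map $C\to\PP^1$ of degree $ad+be-t$.
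\end{proof}

\subsection{Sums of density degrees}

By Lemma \ref{lem:simple}, every $C\in|H|(k)$ outside a thin set is smooth, has simple $P$, and satisfies Propositions \ref{prop:maps} and \ref{prop:exist} for all of the finitely many relevant $n,a,b$. Call such a curve \emph{good}. On a good curve, every small $n\in\wp(C/k)$ has the form \eqref{eq:shape}, by Theorem \ref{thm:potential} and Propositions \ref{prop:translates} and \ref{prop:maps}. If $2n<de$, one may take $t\leq 2ab-2$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $C$ be good. The preceding remarks and \eqref{eq:half} show that $\wp(C/k)$ lies in the stated set.

For the reverse inclusion, assume $d\leq e$ by symmetry. Lemma \ref{lem:basic}(1), over an extension where $E$ and $F$ have positive rank, and \eqref{eq:multiples} give $d\mathbb N\cup e\mathbb N\subset\wp(C/k)$. Note that
\begin{equation}\label{eq:min}
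\min I(a,b)=\frac{de}2+2-\frac{(e-2a)(d-2b)}2.
\end{equation}

Put $a_0=\lfloor d/4\rfloor+1$ and $n_0=\min I(a_0,2)$. As $d\geq 6$, we have $2(a_0+1)\leq d\leq e$. So $n_0\leq de/2$ by \eqref{eq:min}, and Proposition \ref{prop:exist} applies to $(a_0,2)$ and $(a_0+1,2)$. Both intervals have at least $4a_0-1\geq d$ elements, and their right endpoints differ by $d$. Hence $\wp_{\PP^1}(C)$ contains $2d$ consecutive integers starting at $n_0$. It is a semigroup containing $2d$, so it contains every $n\geq n_0$.

It remains to consider $I(a,b)$ with $2\leq a<e/2$ and $2\leq b<d/2$. If $3a\leq e$, apply Proposition \ref{prop:exist}. Otherwise $a>d/4$, so $a\geq a_0$, and $\min I(a,b)\geq n_0$ by \eqref{eq:min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Part (1) follows from \eqref{eq:multiples}. For (2), we may assume $2\leq d<e$ and $d\nmid e$. Let $k=\mathbb Q$ and take
\[
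E\colon y^2+y=x^3-x,\qquad F\colon y^2+y=x^3+x^2.
\]
These curves have rank one and conductors $37$ and $43$. They are not geometrically isogenous, since $E$ has multiplicative reduction at $37$ and $F$ has good reduction there. By Lemma \ref{lem:basic}(1), any smooth $C\in|H|(\mathbb Q)$ has infinitely many points of degrees $d$ and $e$ over every number field. We choose $C$ so that $n=d+e\notin\wp(C/\mathbb Q)$.

If $d=2$, then $e$ is odd. Choose $C$ with $P$ simple, using Lemma \ref{lem:simple}. Either $(e,n)=(3,5)$, or $e\geq 5$ and $2n<3e$. Proposition \ref{prop:two} excludes $n$ in both cases.

If $d\geq 3$, choose $C$ good. We have $(d-2)(e-2)\geq 2$, which is equivalent to $2n\leq de+2$. So $n$ is small. But \eqref{eq:shape} would give $2n=2d+2e\leq ad+be<2n$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If every $a_i\geq 2$, then $\sum a_id_i\in\wp_{\PP^1}(X)$ by \eqref{eq:multiples}. Suppose instead that $a_1=1$, and put $b=a_2+\dots+a_m$. Choose an odd $e>4b$, and take the curve from the case $d=2$ of the preceding proof. With $d_1=e$ and $d_2=\dots=d_m=2$, the sum $e+2b$ is odd and lies strictly between $e$ and $3e/2$. It is not in $\wp(C/\mathbb Q)$, by Proposition \ref{prop:two}.
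\end{proof}

\end{document}
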